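# Edge-Disjoint Paths in Eulerian Digraphs in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallaro, Kawarabayashi and Kreutzer proved that the edge-disjoint paths problem with $p$ terminal pairs can be solved in time $f(p)\cdot n^{O(1)}$ when supply and demand together form an Eulerian digraph. Their algorithm deletes one irrelevant cycle at a time and searches the whole digraph for each of them.

We give a deterministic algorithm with running time $f(p)\cdot(n+m)$, which is optimal in the size of the input. The main new ingredient is a locality theorem: a large 4-regular Eulerian digraph without many pairwise touching cycles admits a reduction that can be verified on a subgraph of bounded size. To prove it, we show that such digraphs have small separators and that edge-disjoint trails in them touch sparsely.

## 1 Introduction

The disjoint paths problem asks whether $p$ given pairs of vertices can be joined by paths that share no vertex, or no edge. For undirected graphs and fixed $p$, Robertson and Seymour [RS95] solved both versions in cubic time. This was lowered to quadratic time [KKR12] and then to almost-linear time [KPS24], and the dependence on $p$ was recently improved in [CGKTW26]. Linear time is known on a fixed surface [GKST19, COW26] but, as far as we know, not in general. On digraphs, both versions are NP-complete already for $p=2$ [FHW80].

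*Eulerian digraphs.* The directed edge-disjoint version becomes easier when in-degrees and out-degrees agree.

**Definition 1.1.** An instance of the *edge-disjoint paths problem* consists of a supply digraph $G$ and a demand digraph $D$ with $V(D)\subseteq V(G)$ and edges $(t_1,s_1),\dots,(t_p,s_p)$. It is a YES-instance if $G$ has edge-disjoint paths from $s_i$ to $t_i$ for $i=1,\dots,p$. Its *imbalance* is $b=\sum_v\max\{0,\deg^+(v)-\deg^-(v)\}$, with degrees taken in $G+D$. The instance is *Eulerian* if $b=0$.

Eulerian instances were solved in polynomial time by Frank [Fra88] when $D$ is a union of two stars, and by Ibaraki and Poljak [IP91] when $p=3$. Cavallaro, Kawarabayashi and Kreutzer [CKK24] settled the general case with an $f(p)\cdot n^{O(1)}$ algorithm. They leave the exponent unspecified, and since their algorithm restarts after every deletion it does not get below quadratic time. We know of no later improvement. Our main result is the following.

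**Theorem 1.2.** *There are a computable function $f$ and a deterministic algorithm that decides an Eulerian instance with $n$ vertices, $m$ edges and $p$ demands in time $f(p)\cdot(n+m)$. More generally, it decides an instance of imbalance $b$ in time $f(p+b)\cdot(n+m)$.*

We work on the word RAM and make no attempt to reduce $f$. Two structural results of [CKK24] are used as black boxes: the Flat-Swirl Theorem and the Irrelevant Cycle Theorem. The proof of the latter draws on Johnson's dissertation [Joh02].

**Some notation.** A *network* is a digraph, with loops and parallel edges allowed, in which every vertex has in-degree and out-degree two, and in which edges may lack an end. Edges without a tail are *inputs* and edges without a head are *outputs*. There are equally many of each. This number is the *order*, and both inputs and outputs are numbered. A network or component with no inputs or outputs is *closed*.

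A permutation $\pi$ is a *pattern* of a network $N$ if there are edge-disjoint trails from input $i$ to output $\pi(i)$ for all $i$. We write $\Pi(N)$ for the set of patterns.

For $X\subseteq V(N)$, let $d(X)$ be the number of edges with exactly one end in $X$. Exactly half of them enter $X$. They are the inputs and outputs of the induced network $N[X]$. We call $N$ *$(q,k)$-unbreakable* if $d(X)\le 2k$ implies $|X|\le q$ or $|V(N)\setminus X|\le q$.

As in [CKK24], a *$t$-router* consists of $t$ edge-disjoint closed trails, its *cycles*, any two of which share a vertex.

## 2 Structure of the proof

**The main idea** is to look only for reductions that can be verified in a neighbourhood of bounded radius. These can be applied exhaustively in linear time, as in the reduction algorithms for bounded tree-width [ACPS93]. We prove that a network which is still large afterwards contains a router. In an unbreakable network the mere existence of a router reduces the problem to one of bounded size, so we never have to find it.

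*Proof of Theorem 1.2.* Let $k=\max\{2,p+b\}$ and take $g=g(k)$ from Corollary 7.3. Put $q=6kg$ and $t=\max\{7k^3,q+2\}$, and take $c=c(k,t)$ from Theorem 6.4. The algorithm is as follows.

1. By Lemma 4.4, replace the instance by a network $N$ of order at most $k$ whose patterns determine the answer.
2. By Lemma 8.1, compute a rooted tree of nested sets $V_x\subseteq V(N)$, and process it from the leaves upwards. At a node $x$, form $N_x$ from $N[V_x]$ by replacing $N[V_y]$, for each child $y$, by a smallest network with the same patterns. The replacements have at most $g$ vertices and come from a table that depends only on $k$. Then $\Pi(N_x)=\Pi(N[V_x])$, and $N_x$ is $(q,k)$-unbreakable.
3. Reduce a copy of $N_x$ by Lemma 4.2. If at most $c$ vertices remain, compute $\Pi(N_x)$ by brute force.
4. Otherwise the reduced copy contains a $t$-router by Theorem 6.4, and hence so does $N_x$. Compute $\Pi(N_x)$ by Lemma 7.4.

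For fixed $k$, each node takes time linear in the size of $N_x$, and these sizes sum to $O_k(n+m)$. At the root we obtain $\Pi(N)$. All constants are computable from those in Theorems 3.1–3.3, on which the algorithm of [CKK24] also depends. ∎

**Steps 1 and 2.** These prepare the instance. Step 2 is a form of recursive understanding [CCHPP16], made linear by Korhonen's decomposition [Kor24]. A non-uniform version of recursive understanding for Eulerian digraphs appears in [GSS26].

**Step 3.** Most of the work goes into showing that this step leaves a small network unless there is a router. The difficulty is that a small piece of an Eulerian digraph need not be Eulerian. It can have large tree-width and no directed cycle, and then the directed grid theorem says nothing about it.

In Section 5 we show that, without a router, any $m$ edge-disjoint trails have only $O(m)$ touching pairs. In Section 6 we cut a decomposition into trails into segments of bounded length, and deduce that a few segments must meet again and again. This yields a cylindrical wall of bounded size, inside which we find a bounded region with an irrelevant cycle.

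**Step 4.** A router makes every pattern available behind the smallest cut that encloses one of its cycles. In an unbreakable network this cut lies close to the inputs and outputs. The details are in Section 7.

## 3 Preliminaries

### 3.1 Notation

A *pass* at a vertex $v$ consists of one incoming and one outgoing edge end at $v$. Trails begin and end in the middle of edges, so a trail is a sequence of passes. Trails are *disjoint* if they share no edge end. Two disjoint trails *touch* at $v$ if each has a pass at $v$. The *touch graph* of a family of disjoint trails joins the pairs that touch.

The four edge ends at $v$ can be grouped into two passes in exactly two ways. To *split* $v$ is to choose one of them, delete $v$, and concatenate edges along the chosen passes. Closed trails left without vertices are discarded. The edges of the new network are trails of the old one. Any family of disjoint trails extends to a *complete splitting*, that is, a splitting of all vertices. We use three consequences.

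- **(S1)** The patterns are exactly the permutations given by complete splittings. Splitting creates neither patterns nor routers.
- **(S2)** $\Pi(N)$ is unchanged if $N[X]$ is replaced by a network with the same patterns.
- **(S3)** A network without closed components has a complete splitting without closed trails. Indeed, a closed trail can be spliced into any trail that it touches.

The closed network $N^\circ$ arises by identifying output $i$ with input $i$ for all $i$. We call $N$ *$t$-free* if $N^\circ$ has no $t$-router. A network of order at most $k$ without a $t$-router is $(t+k)$-free.

Tree-width, connectivity and distance refer to the underlying undirected graph. A plane Eulerian digraph is *Euler-embedded* if incoming and outgoing edges alternate around every vertex. Cylindrical walls are as in [KK15, CKK24].

### 3.2 General results

The first result is the directed grid theorem [KK15], combined with the lower bounds on directed tree-width in [Ree99] and [JRST01, (2.2)].

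**Theorem 3.1.** *For every $\omega$ there is $\eta(\omega)$ such that a digraph contains a cylindrical wall of order $\omega$ in each of the following cases.*

1. *It has a family of pairwise intersecting strongly connected subgraphs that cannot be hit by fewer than $\eta(\omega)$ vertices.*
2. *It is Eulerian, has out-degrees at most two, and has tree-width at least $\eta(\omega)$.*

The next two results are stated for networks. To obtain the format of [CKK24], give the inputs and outputs new end vertices and join these by demand edges.

**Theorem 3.2** (Flat-Swirl Theorem [CKK24, Sections 5.4 and 5.5]). *For all $k,r,t$ there is $\omega$ with the following property. Let $N$ be a loopless network of order at most $k$ without a $t$-router, in which $d(X)\ge6$ for every $X\subsetneq V(N)$ with $|X|\ge2$. Let $W$ be a cylindrical wall of order $\omega$ in $N$. Then there is a connected Euler-embedded plane digraph $\Gamma$ such that*

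1. *$\Gamma$ contains disjoint nested undirected cycles $O_0,\dots,O_r$ of $W$, with $O_r$ outermost, and*
2. *every vertex of $\Gamma$ strictly inside $O_r$ is a vertex of $N$ and has the same four edges in $\Gamma$ as in $N$.*

**Remark.** Section 5.4 of [CKK24] gives a flat swirl that contains a large tile of $W$ and whose attachment-extension $H$ has no demand edge. Section 5.5 uses the two-paths theorem of [FIN98] to Euler-embed $H$ after contracting sets with at most four boundary edges in $H$. The swirl and its tile survive these contractions. Vertices of $H$ off the outer cycle of the swirl have all four edges in $H$. Under our connectivity hypothesis, every contracted set therefore meets that outer cycle. We choose $O_0,\dots,O_r$ in the inner part of the tile, which is unaffected.

**Theorem 3.3** (Irrelevant Cycle Theorem [CKK24, Section 11]). *For every $k$ there is $h$ with the following property. Let $N$ be a network of order at most $k$, and let $\Gamma$ be an Eulerian subgraph that is Euler-embedded in the plane. Let $C_0,\dots,C_{2h}$ be edge-disjoint concentric directed cycles of alternating orientation in $\Gamma$, with $C_0$ innermost. Suppose that every vertex in the closed disc bounded by $C_{2h}$ has all four edges in $\Gamma$. Then every pattern of $N$ is realised by trails that avoid $E(C_0)$.*

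We need only the following consequence of Korhonen's algorithm for lean tree decompositions.

**Theorem 3.4** ([Kor24]). *Given a graph with $n$ vertices and $m$ edges and an integer $\ell$, one can compute deterministically, in time $\ell^{O(\ell^2)}n+O(m)$, a tree decomposition with adhesions of size less than $\ell$ and the following property. No two $\ell$-element subsets of the same bag are separated by fewer than $\ell$ vertices.*

## 4 Eulerian networks

### 4.1 Basics of networks

**Definition 4.1.** Let $v\in X\subseteq V(N)$. A network *extends* $N[X]$ if it contains $X$ and all edges of $N$ with both ends in $X$. The remaining edge ends at $X$ may be joined to anything, including each other.

A splitting of $v$ is *$k$-safe in $X$* if it preserves the patterns of every network of order at most $k$ that extends $N[X]$. It is *neutral in $X$* if it preserves $\Pi(N[X])$.

By (S2), a neutral splitting is $k$-safe for every $k$.

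**Lemma 4.2.** *Fix $k$ and $c$. Given a network of order at most $k$, one can in linear time split vertices and delete closed components so that the patterns are unchanged, no closed component remains, and no set of at most $c$ vertices has a $k$-safe splitting.*

*Proof.* To test safety in $X$, it suffices to test the finitely many extensions with vertex set $X$. Indeed, given any extension and one of its patterns, we may split the vertices outside $X$ according to a complete splitting that realises this pattern.

A splitting of $v$ that is $k$-safe in $X$ is $k$-safe in every superset of $X$. It is also $k$-safe in the component of $N[X]$ containing $v$, because the other components can be added to any extension with their outputs joined to their inputs. So for $|X|\le c$ it is $k$-safe in the ball of radius $c$ around $v$.

Keep a queue, initially of all vertices. For each vertex $v$ taken from it, test both splittings in the ball of radius $c$ around $v$. If one is safe, perform it and add to the queue all vertices that were within distance $c+1$ of $v$. No other ball changes. Each test takes constant time, and each splitting removes one vertex and causes a bounded number of new tests. Finally, delete the closed components. ∎

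Call the free ends of the inputs and outputs *ports*. For a set $A$ of ports, colour $A$ red and the other ports blue. Let $\kappa_N(A)$ be the least number of bichromatic edges over all red–blue colourings of the vertices.

**Lemma 4.3.** *The function $\kappa_N$ is determined by $\Pi(N)$.*

*Proof.* We show that $\kappa_N(A)$ is the maximum, over all patterns, of the number of trails whose ends have different colours. Clearly it is at least this maximum.

Let $\alpha$ be the number of red inputs minus the number of red outputs. In every colouring, red-to-blue edges outnumber blue-to-red edges by exactly $\alpha$. So $\kappa_N(A)=2\phi-\alpha$, where $\phi$ is the least possible number of red-to-blue edges. By Menger's theorem there are $\phi$ disjoint trails from red inputs to blue outputs. A complete splitting that contains them also has at least $\phi-\alpha$ trails from blue inputs to red outputs. ∎

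### 4.2 Reducing the instance

The degree reduction in [CKK24] uses gadgets of quadratic size, so we need a different one.

**Lemma 4.4.** *An instance of imbalance $b$ can be transformed in time $O(p(n+m+p))$ into a network $N$ of order $p+b$ without closed components, such that it is a YES-instance if and only if some pattern of $N$ fixes $1,\dots,p$.*

*Proof.* Add input $i$ at $s_i$ and output $i$ at $t_i$. Add $b$ further inputs and outputs to balance all degrees, and delete isolated vertices.

Replace each vertex of in-degree $e$ by $e$ paths $R_1,\dots,R_e$, where $R_a$ leads from the $a$-th incoming edge to the $a$-th outgoing edge through $2p$ new vertices. For each $i\le p$, add a directed cycle through the $i$-th and $(p+i)$-th vertices of all these paths.

In a solution we may assume that path $i$ visits the replaced vertex at most once, say from incoming edge $a$ to outgoing edge $a'$. Route it along the first half of $R_a$, the $i$-th cycle, and the second half of $R_{a'}$. These routes are edge-disjoint and extend to a complete splitting. Conversely, contracting the gadgets turns trails in the network into trails in $G$. Finally, delete the closed components. ∎

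## 5 Excluding routers

### 5.1 Finding routers in ropes and grids

An *$(\ell,K)$-rope* consists of disjoint trails $P_1,\dots,P_\ell$, called *tracks*. Each track is divided into $K$ consecutive subtrails, its *rounds*, numbered $1,\dots,K$ either along or against its direction. We require that round $j$ of $P_u$ touches round $j$ of $P_{u+1}$ for all $j$ and all $u<\ell$. Two tracks are *parallel* if they are numbered in the same way, and *opposite* otherwise.

**Lemma 5.1.** *A $t$-free network has no $(t,t^2)$-rope whose tracks are all parallel.*

*Proof.* Suppose it has one, with rounds numbered along the tracks. Extend the rope to a complete splitting of $N^\circ$. Following it from the end of $P_u$, we first return to the rope at the start of some $P_{\sigma(u)}$. These return trails are disjoint, and $\sigma$ is a permutation.

Send $t$ trails along the tracks. In each round we may exchange the trails on one pair of adjacent tracks, at a vertex where these tracks touch. Use $\binom t2$ rounds to reverse the order of the trails, so that every two of them touch. Use at most $\binom t2$ more rounds to make the trail that started on $P_{\sigma(u)}$ end on $P_u$, for every $u$. With the return trails, this is a $t$-router in $N^\circ$. ∎

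**Lemma 5.2.** *For every $t$ there is $T\ge2$ such that no touch graph in a $t$-free network contains $K_{T,T}$.*

*Proof.* Let $\ell=t^2+t+1$. Suppose that each $A_i$ touches each $B_j$, for $i,j\le T$, and fix one touching vertex for each pair. Keep $2\ell-1$ of the $B_j$. For large $T$, many of the $A_i$ visit these in the same order.

Applying the Erdős–Szekeres theorem $2\ell-1$ times, we find $\ell$ of these $A_i$ that each kept $B_j$ visits in increasing or in decreasing order. The same alternative holds for $\ell$ of the $B_j$. After renumbering we have vertices $x_{i,j}$, for $i,j\le\ell$, such that $A_i$ visits $x_{i,1},\dots,x_{i,\ell}$ and $B_j$ visits $x_{1,j},\dots,x_{\ell,j}$ in this order.

For $u\le t$, let $P_u$ be the staircase through $x_{1,1+u},x_{1,2+u},x_{2,2+u},x_{2,3+u},\dots$, ending after row $t^2$. Its round $j$ is its part in row $j$. The staircases are disjoint, and $P_u$ touches $P_{u+1}$ at $x_{j,j+u+1}$. This contradicts Lemma 5.1. ∎

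### 5.2 Separating a network

The next proof adapts the separator argument of Plotkin, Rao and Smith [PRS94]. We split vertices instead of deleting them, which keeps the remainder Eulerian.

**Lemma 5.3.** *Every closed network $G$ with $n\ge2$ vertices and no $t$-router has a vertex set $U$ with $n/4\le|U|\le3n/4$ and $d(U)=O_t(\sqrt{n\log n})$.*

*Proof.* Put $\varphi=\sqrt{(\log n)/n}$. In a closed network $R$ with at most $n$ vertices, call a non-empty set $S$ *sparse* if $|S|\le|V(R)|/2$ and $d(S)\le\varphi|S|$.

If $R$ has no sparse set, then forward and backward balls grow by a factor of at least $1+\varphi/4$ per step until they contain more than half of the vertices. Any vertex then reaches any other by a directed path with at most $\rho=O(\sqrt{n\log n})$ vertices. We may assume $\rho\le n/2$, as otherwise any $U$ of the right size will do.

We split vertices of $G$ until the set $U$ of split vertices has size at least $n/4$. Let $R$ be the current network, whose edges are trails of $G$. We maintain a family $\mathcal C$ of pairwise touching closed trails discarded by the splitting, so $|\mathcal C|<t$. We also maintain an edge $Q$ of $R$. When $Q$ is concatenated with other edges, the result is again called $Q$. Each step is the first of the following that applies.

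- **(a)** If $R$ has a sparse set, split its vertices arbitrarily.
- **(b)** If $Q$ does not touch some $C\in\mathcal C$, choose an edge $e$ of $R$ that does. Split the vertices of a shortest directed path from the head of $Q$ to the tail of $e$, so that $Q$ continues along this path into $e$.
- **(c)** Otherwise, close $Q$ by splitting along a shortest directed path from its head to its tail.

If $Q$ is closed after a step, we treat it as follows.

- If it touches every member of $\mathcal C$, add it to $\mathcal C$ and choose a new $Q$.
- Otherwise, if it touches an edge of $R$, splice it into that edge and call the result $Q$.
- Otherwise, *retire* it and choose a new $Q$.

At the end of every step we also retire each member of $\mathcal C$ that touches no edge of $R$. Thus the edge $e$ in (b) always exists.

Every step splits between $1$ and $n/2$ vertices, so the final set $U$ has the required size. Charge the vertices split in (b) and (c) to $Q$, on which they lie. While one trail $Q$ is being built, $\mathcal C$ gains no member, so $Q$ is charged at most $t\rho$ vertices.

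A retired trail touches no edge of $R$, so none of its vertices has a neighbour outside $U$. Hence every edge counted by $d(U)$ is incident with a vertex charged to a member of $\mathcal C\cup\{Q\}$, or was counted by $d(S)$ when a sparse set $S$ was split. Therefore $d(U)\le4t^2\rho+\varphi n$. ∎

The usual recursion [LT80] gives the following.

**Corollary 5.4.** *For all $t$ and $\varepsilon>0$ there is $s$ such that every vertex set $Z$ of a $t$-free network can be partitioned into connected pieces of size at most $s$, with at most $\varepsilon|Z|$ edges between different pieces.*

*Proof.* While some part $Y$ has more than $s$ vertices, split all vertices of $N^\circ$ outside $Y$ and divide $Y$ by Lemma 5.3. Charge the cut edges evenly to the vertices of $Y$. Part sizes decrease geometrically, so each vertex pays $O_t(\sqrt{(\log s)/s})$ in total. Finally, pass to components. ∎

### 5.3 Counting touching trails

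We combine Lemmas 5.2 and 5.3 in the way Fox and Pach [FP10] bound the number of edges of $K_{T,T}$-free string graphs.

**Theorem 5.5.** *For every $t$ there is $\Delta$ such that any $m$ disjoint trails in a $t$-free network have at most $\Delta m$ touching pairs.*

*Proof.* Let $\mu(e)$ be the least number of disjoint trails in $N^\circ$ that have at least $e$ touching pairs. By Lemma 5.2 and the Kővári–Sós–Turán theorem, $\mu(e)=\Omega_t(e^\gamma)$ with $\gamma=T/(2T-1)>1/2$.

Take $\mu(e)$ such trails, where $e\ge2$, and choose a touching vertex for each of $e$ pairs. These vertices are distinct. Split all other vertices consistently with the trails. Lemma 5.3 divides the chosen vertices into two sets of sizes $e_1,e_2\ge e/4$, joined by at most $\sigma(e)=O_t(\sqrt{e\log e})$ edges. Cutting the trails at these edges gives two families with at least $e_1$ and $e_2$ touching pairs. Hence
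$$\mu(e)\ge\mu(e_1)+\mu(e_2)-\sigma(e).$$

Fix $\beta$ with $1/2<\beta<\gamma$, and put $\theta=(1/4)^\beta+(3/4)^\beta-1>0$. Choose $e_0\ge2$ so that $\mu(e)\ge2e^\beta$ and $\sigma(e)\le\theta e^\beta$ for all $e\ge e_0$. Let $\alpha=(4e_0)^{\beta-1}$.

We claim that $\mu(e)\ge\alpha e+e^\beta$ for all $e\ge e_0$. For $e\le4e_0$ this follows from $\mu(e)\ge2e^\beta$. For larger $e$ it follows by induction, since $e_1^\beta+e_2^\beta\ge(1+\theta)e^\beta$. So $\Delta=\max\{e_0,1/\alpha\}$ works. ∎

## 6 Finding safe splittings

### 6.1 Reducing parts of small tree-width

The following is a protrusion argument [BFLPST16]. The pigeonhole step on linked cuts follows [RS09] and [CKK24, Section 7].

**Lemma 6.1.** *For every $\tau$ there is $C$ such that, if $N[X]$ has tree-width at most $\tau$ and $|X|>C\cdot d(X)>0$, then some subset of $X$ with at most $C$ vertices has a neutral splitting.*

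*Proof.* Put $a=4(\tau+1)$, $M=2^{a!}+1$, $L=M^{2a+1}$ and $C=2^{L+3}$. Take a binary tree decomposition and attach each vertex as a leaf at a bag containing it. This yields a rooted binary tree with leaf set $X$ in which the leaves below any node are joined to the rest of $X$ by at most $a$ edges.

Repeatedly pick a lowest node with at least $2^L$ unused leaves below it, and let these leaves form a *cluster*. Clusters have fewer than $2^{L+1}$ vertices, so there are at least $4d(X)$ of them. The picked nodes form a forest under the ancestor relation, and at least half of them have at most one child in this forest.

One of the corresponding clusters, say $Y$, is incident with no edge counted by $d(X)$. For every node, the part of $Y$ below it therefore has $d\le2a$. Always descending into the larger part, we obtain $L$ strictly nested subsets of $Y$ with $d\le2a$.

**Claim.** *Between the first and last of any $M^{i+1}$ strictly nested sets with $d\le i$, there are sets $Z_1\subsetneq\dots\subsetneq Z_M$ with a common value $d=j\le i$ such that $d(Z)\ge j$ whenever $Z_1\subseteq Z\subseteq Z_M$.*

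Divide the chain into blocks of $M$ consecutive sets. If no set between the ends of some block has $d<i$, that block works. Otherwise, choose such a set for every block and use induction on $i$. This proves the claim.

Apply the claim to our chain. By Menger's theorem, $j/2$ disjoint trails through $Z_M\setminus Z_1$ link the inputs of $N[Z_M]$ to those of $N[Z_1]$. Extend them to a splitting of all of $Z_M\setminus Z_1$. This also links the outputs of $N[Z_1]$ to those of $N[Z_M]$.

Each of these $j$ trails crosses the boundary of each $Z_i$ exactly once, so we can use them to number the inputs and outputs of every $N[Z_i]$. For $i<i'$, splitting $Z_{i'}\setminus Z_i$ then turns $N[Z_{i'}]$ into $N[Z_i]$. By the choice of $M$, two of these networks have the same patterns. By (S1), splitting a single vertex of their difference in the chosen way is neutral in the larger set. ∎

### 6.2 Finding a small wall

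**Lemma 6.2.** *For all $t,\omega$ there are $\ell,K$ such that every $(\ell,K)$-rope in a $t$-free network contains a cylindrical wall of order $\omega$.*

*Proof.* Put $r=2\eta(\omega)$, $\ell=tr$ and $K=\max\{t^2,r(2\ell+1)\}$. Let $x_u^j$ be a vertex at which $P_u$ and $P_{u+1}$ touch in round $j$. By Lemma 5.1, each of $r$ blocks of $t$ consecutive tracks contains an opposite pair $P_{u_i},P_{u_i+1}$. Between $x_{u_i}^1$ and $x_{u_i}^K$, this pair forms a closed trail $L_i$.

From $x_u^j$ we can follow a track to $x_{u+1}^{j'}$ for some $j'=j\pm1$, and likewise to $x_{u-1}^{j''}$ for some $j''=j\pm1$. Along $L_i$ we can move between rounds in either direction.

So for $\ell<j\le K-\ell$ there is a closed directed walk $M_j$ that stays in rounds $j-\ell,\dots,j+\ell$ and meets every $L_i$. It goes from $x_{u_1}^j$ across to $L_r$, returns to round $j$, goes back across to $L_1$, and returns to $x_{u_1}^j$.

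Choose $r$ values of $j$ for which these ranges of rounds are disjoint. The subgraphs $L_i\cup M_j$ are strongly connected and pairwise intersect. A vertex has two passes, so it lies on at most two $L_i$ and at most two of the chosen $M_j$. Fewer than $r/2$ vertices therefore miss some $L_i\cup M_j$, and Theorem 3.1 applies. ∎

**Theorem 6.3.** *For all $t,\omega$ there are $\lambda,c_1$ with the following property. Let $N$ be a $t$-free network without closed components, and let $Z$ be a non-empty vertex set with $|Z|\ge\lambda\, d(Z)$. Then some subset of $Z$ with at most $c_1$ vertices has a neutral splitting or contains a cylindrical wall of order $\omega$.*

*Proof.* Take $T$ from Lemma 5.2, $\Delta$ from Theorem 5.5, and $\ell,K$ from Lemma 6.2, enlarging $K$ so that $K\ge T$. Put $w=T^\ell$ and $\tau=\eta((w+1)\omega)$. Take $C=C(\tau)$ from Lemma 6.1, put $\varepsilon=1/(6C)$, and take $s=s(t,\varepsilon)$ from Corollary 5.4. Let $\Delta'=48\Delta s$.

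Let $\lambda\ge\max\{1/\varepsilon,48s\}$ be sufficiently large in terms of these numbers, and put $c_1=\max\{C,w\lambda\}$. Suppose that neither outcome holds.

By (S3), $N[Z]$ decomposes into $d(Z)/2$ trails, with $2|Z|$ passes in total. Cut them into $m\le3|Z|/\lambda$ *segments* with at most $\lambda$ passes each.

**Claim 1.** *Any union of fewer than $w$ segments has tree-width less than $\tau$.*

Add an edge from the last vertex of each segment to its first. The result is Eulerian and has out-degrees at most two. If its tree-width is at least $\tau$, it contains a wall of order $(w+1)\omega$, and hence $w+1$ disjoint walls of order $\omega$. One of them avoids the added edges and has at most $w\lambda$ vertices, a contradiction.

Partition $Z$ into pieces by Corollary 5.4. Then $\sum_P d(P)\le2\varepsilon|Z|+d(Z)\le3\varepsilon|Z|$.

**Claim 2.** *There are $\Omega(\lambda)$ pieces that meet exactly the same segments, at least $w$ in number, and contain no first or last pass of a segment. The implied constant does not depend on $\lambda$.*

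Call a segment *heavy* if it touches more than $\Delta'$ others. By Theorem 5.5, heavy segments have at most $2\Delta m\lambda/\Delta'\le|Z|/(8s)$ passes in total. There are at most $2m\le|Z|/(8s)$ first and last passes. Discard all pieces that contain a pass of either kind. They cover at most $|Z|/4$ vertices.

Every edge within a remaining piece $P$ lies inside a segment. If $P$ meets fewer than $w$ segments, Claim 1 and Lemma 6.1 give $|P|\le C\,d(P)$. Such pieces cover at most $3\varepsilon C|Z|=|Z|/2$ vertices, and we discard them too.

At least $|Z|/(4s)$ pieces are left. Each meets a set of at most $2s$ non-heavy segments that is connected in the touch graph. There are at most $Bm$ such sets, where $B$ depends only on $\Delta'$ and $s$. So at least $\lambda/(12sB)$ pieces meet the same set. This proves Claim 2.

We now extract a rope. Number the passes of each of these pieces, and write $a_i$ for pass $a$ of the $i$-th piece. By the pigeonhole principle and Ramsey's theorem, for large $\lambda$ we can keep $K+2$ pieces with equally many passes and the following properties.

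- The segment containing $a_i$ does not depend on $i$.
- Whether $a_i$ and $b_i$ are at the same vertex, and whether they are consecutive on a segment, does not depend on $i$.
- For $i<j$, the order of $a_i$ and $b_j$ on a common segment depends only on $(a,b)$.

For $a,b$ on the same segment there are two possibilities. They may be *interleaved*, meaning that for all $i\ne j$ the one of $a_i,b_j$ with the smaller index comes first, or for all $i\ne j$ it comes last. Otherwise they are *separated*, say with $a_i$ before $b_j$ for all $i\ne j$.

Each $a$ is interleaved with itself. If $a$ and $b$ are interleaved, then $b_i$ lies between $a_{i-1}$ and $a_{i+1}$. It follows that interleaving is an equivalence relation. It also follows that, once the first and last piece are dropped, different classes occupy disjoint subtrails of the segments. Call these subtrails tracks. Each track is divided into $K$ rounds, one for each piece, in increasing or decreasing order.

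Join two classes if they contain passes at the same vertex. Their tracks then touch in every round. Consecutive passes are interleaved and the pieces are connected, so this graph is connected. It has at least $w$ vertices.

Its degrees are less than $T$. Otherwise $T$ rounds of one track and $T$ neighbouring tracks would contradict Lemma 5.2. Since $w=T^\ell$, the graph has a path on $\ell$ vertices. This path is an $(\ell,K)$-rope with at most $\ell\lambda\le c_1$ vertices, and Lemma 6.2 gives a contradiction. ∎

### 6.3 Flattening a small wall

We can now prove the locality theorem.

**Theorem 6.4.** *For all $k\ge2$ and $t$ there is $c$ with the following property. Let $N$ be a network of order at most $k$ with more than $c$ vertices, no closed component and no $t$-router. Then some set of at most $c$ vertices has a $k$-safe splitting.*

*Proof.* Take $h$ from Theorem 3.3, put $r=2h+3$, and take $\omega$ from Theorem 3.2. Take $\lambda,c_1$ from Theorem 6.3 for $t+k$ and $\omega$. Put $c_2=4c_1+2k$ and $c=\lambda c_2$. Suppose that no set of at most $c$ vertices has a $k$-safe splitting.

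*Removing small cuts.* There is no loop, since either splitting of its vertex would be neutral.

Every set $X$ with $|X|\ge2$ and $d(X)\le4$ also has a neutral splitting. To see this, decompose $N[X]$ into at most two trails by (S3). If two trails touch at a vertex $v$, split any other vertex along the trails. Both patterns remain available at $v$. If no two trails touch, $N[X]$ has only one pattern, and every splitting is neutral.

So if such sets exist, an inclusion-minimal one $X$ has more than $c$ vertices, and we replace $N$ by $N[X]$. The hypotheses still hold, and $N$ now satisfies the connectivity condition of Theorem 3.2.

*Finding a small disc.* Call a vertex set $Z$ *solid* if every vertex outside $Z$ is joined to an input or output by an undirected path that avoids $Z$. Choose an inclusion-minimal solid set $Z$ with $|Z|\ge c$ and $d(Z)\le c_2$. One exists because $V(N)$ qualifies.

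By Theorem 6.3, $Z$ contains a cylindrical wall $W$ of order $\omega$ with at most $c_1$ vertices. Apply Theorem 3.2 to $W$, and let $I$ be the set of vertices strictly inside $O_r$.

Every edge with exactly one end in $I$ has its other end on $O_r$, so $d(I)\le4c_1$. Since $V(O_r)\subseteq Z$ and $Z$ is solid, we have $I\subsetneq Z$. Moreover $I$ is solid, because a path that enters and leaves $I$ can be rerouted along $O_r$. By the minimality of $Z$, we get $|I|<c$.

*Finding the cycles.* Fix a face of $\Gamma$ inside $O_0$, and measure distances from it in the dual graph. Faces at distance at most $j$ lie inside $O_j$. For $j\le2h+2$, delete these faces from the dual and consider the component containing the outer face. The edges leaving this component form a minimal cut of the dual, and hence a cycle $C_j$ of $\Gamma$ in the closed disc bounded by $O_j$.

Every edge of $C_j$ has a face at distance $j$ on its inner side and one at distance $j+1$ on its outer side. The cycles are therefore edge-disjoint and nested. Also, $C_j$ and $C_{j+2}$ share no vertex, since faces at a common vertex have dual distance at most two.

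In an Euler-embedding, each face lies to the left of all its boundary edges or to the right of all of them, and adjacent faces are of different kinds. Hence the $C_j$ are directed and alternate in orientation.

Let $\Gamma'$ be the part of $\Gamma$ in the closed disc bounded by $C_{2h+2}$. At each vertex of this directed cycle, the other two edges lie on the same side, so $\Gamma'$ is Eulerian. All its vertices are in $I$.

Theorem 3.3 therefore applies to $\Gamma'$ in every network of order at most $k$ that extends $N[I]$. Trails that avoid $E(C_0)$ extend to a complete splitting containing $C_0$. So splitting a vertex of $C_0$ along $C_0$ is $k$-safe in $I$, a contradiction. ∎

## 7 Routing with routers

The next lemma is implicit in [CKK24, Section 6]. We include a proof, which borrows their device of two auxiliary cycles for each attachment point.

**Lemma 7.1.** *Let $N$ be a network of order $j$ with a $6j^3$-router. Suppose that $d(S)\ge2j$ for every set $S$ that contains all vertices of some router cycle. Then every permutation is a pattern of $N$.*

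*Proof.* Fix router cycles $C_1,\dots,C_j$. For each $i$, Menger's theorem gives $j$ disjoint trails from the inputs to $V(C_i)$. Stop each trail as soon as it has reached $C_i$ or met $j$ router cycles. It then meets at most $j+1$ of them.

As $6j^3\ge j^2(j+1)+4j$, there are $3j$ router cycles other than the $C_i$ that meet none of these trails. Name them $A_i,F_i,F_i'$ for $i\le j$, and let $b_i$ be a common vertex of $A_i$ and $C_i$. Choose the names so that $A_i$, traversed from $b_i$, reaches a vertex of $F_i$ before a vertex of $F_i'$. Delete the edges of these $3j$ cycles. Add a vertex $z$ with edges to and from every $b_i$. The resulting digraph is balanced.

We claim that $d(S)\ge2j$ in this digraph for every $S\ni z$. Suppose first that $S$ contains no $C_i$. Then each $i$ contributes two edges to $d(S)$, either on $C_i$ or between $z$ and $b_i$.

Now suppose that $S$ contains $C_i$ and that $d(S)<2j$. Every remaining router cycle meets $S$, so fewer than $j$ of them are not contained in $S$. Hence all $j$ trails chosen for $C_i$ enter $S$, which gives $d(S)\ge2j$. This proves the claim.

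By Menger's theorem there are $j$ disjoint trails from the inputs to $z$. By balance, the unused edges contain $j$ disjoint trails from $z$ to the outputs. So every $b_i$ is the end of one trail from an input and the start of one trail to an output.

For any permutation $\sigma$, join $b_i$ to $b_{\sigma(i)}$ along $A_i$, $F_i$, $F'_{\sigma(i)}$ and $A_{\sigma(i)}$, in this order. Each $F_i$ and each $F_i'$ is used once, and the two used arcs of each $A_i$ are disjoint. Varying $\sigma$ gives all permutations. ∎

**Lemma 7.2.** *Let $N$ have order at most $k$ and contain a $t$-router with $t\ge7k^3$. Then there is a set $Y$ with $|Y|\ge t-1$ and $d(Y)\le2k$ such that every permutation is a pattern of $N[Y]$, and every component of $N-Y$ is incident with an input or output of $N$.*

*Proof.* Among the sets containing some router cycle, choose $Y$ with $d(Y)$ minimum and, subject to this, $Y$ maximal. Then $d(Y)\le d(V(N))\le2k$, and maximality gives the statement about components.

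A router cycle touches the other cycles at distinct vertices, so $|Y|\ge t-1$. All router cycles meet $Y$, and at most $k$ of them are not contained in it. Thus Lemma 7.1 applies to $N[Y]$. ∎

**Corollary 7.3.** *For every $k\ge2$ there is $g\ge1$ such that every network of order at most $k$ has the same patterns as a network with at most $g$ vertices.*

*Proof.* A smallest network with the given patterns has no closed component and no $k$-safe splitting. It also has no $7k^3$-router. Otherwise we could replace $N[Y]$ from Lemma 7.2 by a bubble-sort network, which has all patterns and at most $\binom k2<|Y|$ vertices. So $g=c(k,7k^3)$ from Theorem 6.4 works. ∎

**Lemma 7.4.** *Fix $k$ and $q$. If a $(q,k)$-unbreakable network $N$ of order at most $k$ is known to contain a $t$-router with $t\ge\max\{7k^3,q+2\}$, then $\Pi(N)$ can be computed in linear time.*

*Proof.* Let $F$ be the set of vertices at distance at least $q$ from every vertex incident with an input or output. Identify $F$ to a single vertex and delete the loops at it. The result $N/F$ has bounded size, so we can list the permutations realised by edge-disjoint trails in it. These include all patterns of $N$.

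For the converse, take $Y$ from Lemma 7.2. Since $|Y|>q$, unbreakability gives $|V(N)\setminus Y|\le q$. Every component of $N-Y$ is incident with an input or output, so $F\subseteq Y$. Trails in $N/F$ therefore yield trails in $N/Y$. These lift to $N$, because every permutation is a pattern of $N[Y]$. ∎

## 8 Decomposing along small cuts

**Lemma 8.1.** *Fix $k$. Let $N$ be a network of order at most $k$ without closed components, in which every edge has an end. In linear time one can compute a rooted tree and assign the vertices of $N$ to its nodes so that the following holds, where $V_x$ is the set assigned to the subtree of $x$.*

1. *$d(V_x)\le2k$ for every node $x$.*
2. *Let $N_x$ arise from $N[V_x]$ by replacing $N[V_y]$, for every child $y$, by a network with the same patterns, at most $g$ vertices and no closed component, where $g\ge1$. Then $N_x$ is $(6kg,k)$-unbreakable.*

*Proof.* Let $L$ be the graph on $E(N)$ in which the edges at each vertex form a clique, and the inputs and outputs together form one more clique. Apply Theorem 3.4 to $L$ with $\ell=2k+1$. Root the tree at a bag containing all inputs and outputs. Assign each vertex to a bag containing its edges, for instance the deepest of the topmost bags of these edges.

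For a non-root node $x$, every edge counted by $d(V_x)$ lies in the adhesion above $x$. This proves the first statement.

Call the replacement networks and the single vertices assigned to $x$ the *parts* of $N_x$. Regard the midpoint of each edge of $N$ as a port, identified with the corresponding vertex of $L$. The parts are glued together at their ports, all of which lie in the bag of $x$.

Let $X\subseteq V(N_x)$ with $d(X)\le2k$. Colour $X$ red and the other vertices of $N_x$ blue. Give each port of a part the colour of the tail of the edge of $N_x$ on which it lies, or blue if there is no such tail. Colour everything outside $N_x$ blue. With the edges subdivided at the ports, at most $2k$ edges are bichromatic.

By Lemma 4.3, we can restore each $N[V_y]$ and colour it consistently with its ports without increasing this number. The edges of $N$ with a bichromatic half then form a set of at most $2k$ vertices of $L$ that separates the red ports from the blue ones. By Theorem 3.4, one of the two colours occurs on at most $2k$ ports of parts.

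A part with a vertex of this colour has a port of this colour or a bichromatic edge, since it has no closed component. Each port belongs to at most two parts, so there are at most $4k+2k$ such parts. Hence at most $6kg$ vertices of $N_x$ have this colour. ∎

This supplies the last ingredient of the proof in Section 2.

## 9 Conclusion

For every fixed number of demands, the edge-disjoint paths problem on Eulerian digraphs can be decided in linear time. The paths themselves can be found in quadratic time by splitting one vertex at a time and rerunning the algorithm. We do not know how to find them in linear time, because Step 4 only establishes that a router exists. It also remains open to give a reasonable bound on $f$.
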